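# Beating the Equilibrium: Bounding the Maximum Latency in Congested Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner who routes traffic through a congested network often cares about the longest trip rather than the average one. Minimizing the maximum latency of a single-commodity flow is NP-hard. For polynomial latencies of degree $d$, the best known approximation has been the selfish equilibrium, whose ratio is $4/3$ for $d=1$ and grows like $d/\ln d$. We improve on this ratio for every degree, using two algorithms. The first computes an equilibrium of a modified game in which routes are rationed. Its ratio is arbitrarily close to $5/4$ for affine latencies, and is below $2$ for latencies $a_ex^d+b_e$ of any common degree. The second has ratio $(2+o(1))\ln d$ for arbitrary polynomials. Under the Exponential Time Hypothesis this is optimal up to a factor of $O(\log\log d)$, when the degree is part of the input. We also show that, unless P = NP, the affine case has no approximation scheme, and that two commodities rule out a ratio of $n^{1-\delta}$ on $n$-vertex networks.

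## 1 Introduction

Most of the theory of congested networks measures a routing by its average latency. This objective is convex, and can be minimized efficiently. However, a routing that is good on average may achieve this by sending a few users on very long trips, and in many applications these users determine the outcome.

As an example, a video stream that is split over several paths can only be played once its slowest part arrives. Similarly, a navigation service that promises a travel time has to keep the promise for every driver. In both cases the objective is the *maximum latency* of a path that carries traffic.

This objective is not convex, since a path counts in full as soon as it carries any traffic at all. Correa, Schulz and Stier-Moses [9] proved that minimizing it is NP-hard, even with one source, one sink and affine latencies. They also showed that selfish routing provides an approximation. All users have the same latency in equilibrium, so the maximum equals the average, and the approximation ratio is the *price of anarchy*. For polynomials of degree $d$ this is $\alpha_d=(1+o(1))\,d/\ln d$, with $\alpha_1=4/3$. To our knowledge, no better ratio has been obtained since, for any degree.

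**Research goals.** We ask the following:

- Can an efficient planner guarantee a lower maximum latency than selfish users reach on their own? (Example: is $4/3$ the best possible ratio for affine latencies?)
- How does the best efficiently achievable ratio depend on the latency functions? (Example: must it grow with the degree, and how fast?)

There is reason to suspect a negative answer to the first question. If the planner may only delete edges and then let users route selfishly, improving on $4/3$ is NP-hard [26]. We show that a planner who assigns paths can do considerably better.

**Equilibria of a modified game.** The price of anarchy is bounded by a *smoothness* argument, which combines the equilibrium condition with an inequality about a single latency function [8, 24]. The resulting bound is $\alpha_d=\frac1{1-\beta_d}$, for a certain $\beta_d<1$. We use a linear program to design a different game, in which only some routes are available and each has a cap. A smoothness inequality that compares the true latencies with those planned by the program then bounds the equilibrium of this game. For a common degree $d$, the bound becomes $1+\beta_d$.

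### 1.1 Paper structure and contribution

After defining the model (Section 2), we analyze the modified game in Section 3. This yields a ratio below $\alpha_d$ for every $d$. It also yields a ratio below $2$ for the Bureau of Public Roads (BPR) functions $a_ex^d+b_e$, which are the usual model of road traffic. We complement these bounds by ruling out a polynomial-time approximation scheme (PTAS) for affine latencies.

In Section 4 we consider networks that mix very different latency functions. We route a $1-\epsilon$ fraction of the demand within $2\ln(1/\epsilon)+6$ times the optimum, and derive a logarithmic ratio for polynomials. We then prove nearly matching lower bounds. Section 5 shows that two commodities already make the problem essentially inapproximable.

| Latencies | Previous ratio | Our ratio | Our lower bound |
|---|---|---|---|
| Affine | $4/3$ | $5/4$ | no PTAS |
| Degree at most $2$, $3$, $4$ | $1.626,\ 1.896,\ 2.151$ | $1.385,\ 1.473,\ 1.535$ | no PTAS |
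| $a_ex^d+b_e$ | $\alpha_d\sim d/\ln d$ | $2-1/\alpha_d$ | |
| Degree at most $d$ | $\alpha_d\sim d/\ln d$ | $(2+o(1))\ln d$ | $\Omega\big(\frac{\log d}{\log\log d}\big)$ |
| Standard, routing $1-\epsilon$ of the demand | $1/\epsilon$ | $2\ln(1/\epsilon)+6$ | $\Omega\big(\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\big)$ |

**Table 1.** Results for a single commodity. The ratios in the first three rows hold up to an arbitrarily small error. In the last two lower bounds, $d$ and $\epsilon$ are part of the input (see Theorem 4.6).

All of our algorithms are deterministic. Appendix A contains their implementation.

### 1.2 Related Work

The closest work is that of Correa et al. [9]. Besides the results above, they show that a flow of minimum average latency is a $(d+1)$-approximation, and that equilibria can be arbitrarily bad with several sources and one sink. For arbitrary latency functions the problem is known to be APX-hard (see [9, 20]). Roughgarden [25] showed that a single-commodity equilibrium is always an $(n-1)$-approximation, whereas Lin et al. [18] showed that with two commodities it can be exponentially bad.

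Liu et al. [19] route a $1-\epsilon$ fraction of the demand so that both the maximum and the average latency are within a factor $1/\epsilon$ of optimal. They show that this factor is nearly tight for their solutions. Our Theorem 4.1 improves the guarantee for the maximum exponentially.

When latencies are constant up to a capacity, the problem has an approximation scheme [22]. Bonami et al. [5] and Ben-Ameur et al. [4] study throughput maximization under load-dependent delay constraints. Jahn et al. [17] and Basu et al. [2] look for flows of low average latency under fairness constraints.

We use several known techniques. Representing an edge by copies with different loads that share one capacity is a relaxation that Hall et al. [15] used for flows over time. Equilibria under capacities, and the constant $\beta_d$, appear in [8]. Smoothness inequalities that involve two different costs for the same edge were used by Bonifaci et al. [6] for tolls and by Meir and Parkes [21] for general biased costs. Definition 3.3 is a new inequality of this kind. The relaxation in Section 4 resembles the flow formulations of Gavish and Graves [13] for vehicle routing, and we round it by sampling paths from a flow, as in [23].

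## 2 Preliminaries

An *instance* consists of:

- a directed multigraph $G=(V,E)$ with $n$ vertices and $m$ edges;
- commodities $(s_i,t_i,r_i)$, where $r_i>0$ is a rational demand and $t_i\ne s_i$ is reachable from $s_i$;
- a latency function $\ell_e:\mathbb R_+\to\mathbb R_+$ for each edge.

All latency functions are *standard*: they are continuous and non-decreasing, and $x\ell_e(x)$ is convex. We write $r=\sum_ir_i$. In our upper bounds we assume $r=1$, which is achieved by replacing $\ell_e(x)$ with $\ell_e(rx)$. An instance has a *common sink* if all $t_i$ equal one vertex $t$. In that case we merge commodities that have the same source.

**Flows.** A *partial flow* $f$ assigns masses $f_P\ge0$ to simple $s_i$–$t_i$ paths, with total at most $r_i$ for commodity $i$. Its *value* is its total mass, and it is a *flow* if its value is $r$. The load of an edge is $f_e=\sum_{P\ni e}f_P$, and the latency of a path is $\ell_P(f)=\sum_{e\in P}\ell_e(f_e)$. We define
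$$M(f)=\max_{P:f_P>0}\ell_P(f),\qquad \mathrm{OPT}=\min\{M(f): f\text{ is a flow}\}.$$
The minimum is attained, since for each $L$ the flows with $M(f)\le L$ form a compact set.

**Polynomial latencies.** All polynomials have non-negative rational coefficients and are given by their full lists of coefficients. If $\ell$ has degree at most $d$, then
$$\ell(cx)\le c^d\ell(x)\ \text{ for } c\ge1,\qquad\text{and}\qquad x\ell'(x)\le d\,\ell(x).\tag{1}$$
For other latency functions, we assume that the value at a rational point is rational and can be computed in polynomial time.

**The price of anarchy.** A flow is an *equilibrium* if it only uses shortest paths. Equilibria are the minimizers of the potential $\sum_e\int_0^{f_e}\ell_e(x)\,dx$ [3]. Let
$$\beta_d=\max_{0\le\xi\le1}\xi(1-\xi^d)=\frac{d}{(d+1)^{(d+1)/d}},\qquad \alpha_d=\frac1{1-\beta_d}.$$
Note that $\beta_d$ is strictly increasing in $d$. With one commodity and degree at most $d$, an equilibrium $f$ satisfies $M(f)\le\alpha_d\,\mathrm{OPT}$ [9].

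*Example 2.1.* In the Braess network, edges $sa$ and $bt$ have latency $x$, edges $sb$ and $at$ have latency $1$, and edge $ab$ has latency $0$. With unit demand the equilibrium has latency $2$, whereas $\mathrm{OPT}=3/2$. Minimizing the average can be worse still. On two parallel edges with latencies $x$ and $2-\delta$ it uses the second edge, although $\mathrm{OPT}=1$.

## 3 Smoothness-based Bounds

In this section there is one commodity, with source $s$ and sink $t$.

### 3.1 Upper bound

We first relax the problem by letting different users plan for different loads on the same edge.

**Definition 3.1.** An *$L$-plan* is a finite set of *routes*. Each route $q$ has a simple $s$–$t$ path $P_q$, a mass $g_q>0$, and a *planned load* $z_{qe}>0$ for each $e\in P_q$. We require $\sum_qg_q=1$, and
$$\sum_{e\in P_q}\ell_e(z_{qe})\le L\quad\text{for every route }q,\tag{2}$$
$$\sum_{q:\,e\in P_q}\frac{g_q}{z_{qe}}\le1\quad\text{for every edge }e.\tag{3}$$

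Every flow $f$ gives an $M(f)$-plan, by taking its used paths with $z_{qe}=f_e$. Unlike a good flow, a good plan can be found by linear programming. We cannot simply follow the plan, since a route may have planned for much lower loads than it would meet. Instead, we let users choose selfishly among the routes, and cap each route at $\kappa$ times its planned mass.

**Definition 3.2.** Fix a plan and $\kappa>1$. Consider masses $0\le f_q\le\kappa g_q$ with $\sum_qf_q=1$, and the flow $f$ that sends $f_q$ along $P_q$. This is a *$\kappa$-capped equilibrium with error $\tau$* if
$$f_q>0\ \text{ and }\ f_{q'}<\kappa g_{q'}\quad\Longrightarrow\quad \ell_{P_q}(f)\le\ell_{P_{q'}}(f)+\tau.$$

A minimizer of the potential subject to the caps has error $0$. To analyze it, we need a notion of smoothness that relates the true load $x$ to two planned loads: a load $y$ planned by a route with spare room, and a load $z$ planned by a route in use.

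**Definition 3.3.** Let $\kappa>1$ and $\mu\ge0$. A latency function $\ell$ is *$(\kappa,\mu)$-cap-smooth* if for all $x,z>0$ and $0\le y\le x$,
$$\frac yx\,\big(\ell(x)-\ell(y)\big)\Big(\kappa-\frac xz\Big)\le\mu(\kappa-1)\,\ell(z).\tag{4}$$

**Theorem 3.4 (Capping theorem).** *Suppose that all latency functions are $(\kappa,\mu)$-cap-smooth. If $f$ is a $\kappa$-capped equilibrium with error $\tau$ of an $L$-plan, then $M(f)\le(1+\mu)L+\tau$.*

Before the proof, we explain where the gain comes from. The usual smoothness argument charges its error term to the true cost of the equilibrium, which leads to a bound of the form $1/(1-\mu)$. We charge it to the *planned* cost of the routes in use, and this is at most $L$ however congested these routes turn out to be.

*Proof.* Let $u_q=\kappa g_q-f_q\ge0$ be the spare room on route $q$, so that $\sum_qu_q=\kappa-1$. Every route with $u_q>0$ has latency at least $M(f)-\tau$. Together with (2), this gives
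$$(\kappa-1)\big(M(f)-\tau-L\big)\le\sum_e\ \sum_{q:\,e\in P_q}u_q\big(\ell_e(f_e)-\ell_e(z_{qe})\big).\tag{5}$$
An edge with $f_e=0$ contributes at most $0$ to the right-hand side. Fix an edge with $f_e>0$, and let
$$\pi_e=\max_{0\le y\le f_e}y\big(\ell_e(f_e)-\ell_e(y)\big)\ge0.$$
Then $\ell_e(f_e)-\ell_e(z)\le\pi_e/z$ for all $z>0$, where for $z>f_e$ this holds by monotonicity. Summing over the routes that contain $e$,
$$\begin{aligned}
\sum_qu_q\big(\ell_e(f_e)-\ell_e(z_{qe})\big)
&\le\pi_e\sum_q\frac{\kappa g_q-f_q}{z_{qe}}\\
&\le\pi_e\Big(\kappa-\sum_q\frac{f_q}{z_{qe}}\Big)&&\text{(by (3))}\\
&=\sum_qf_q\,\frac{\pi_e}{f_e}\Big(\kappa-\frac{f_e}{z_{qe}}\Big)&&\text{(as $\textstyle\sum_qf_q=f_e$)}\\
&\le\mu(\kappa-1)\sum_qf_q\,\ell_e(z_{qe})&&\text{(by (4)).}
\end{aligned}$$
In the last step $x=f_e$, and $y$ is the maximizer that defines $\pi_e$. Summing over the edges and using (2) again, the right-hand side of (5) is at most
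$$\mu(\kappa-1)\sum_qf_q\sum_{e\in P_q}\ell_e(z_{qe})\le\mu(\kappa-1)L.$$
Dividing by $\kappa-1$ gives the theorem. ∎

**Proposition 3.5.** *Let $\kappa>1$ be rational, and suppose that all latencies are $(\kappa,\mu)$-cap-smooth polynomials of degree at most $d$. For any $\delta>0$, a flow with $M(f)\le(1+\delta)(1+\mu)\,\mathrm{OPT}$ can be computed in time polynomial in the input size, $1/\delta$ and $\kappa^d$.*

The algorithm uses linear programming twice, first to find a plan and then to find a capped equilibrium. The proof is in Appendix A.2.

### 3.2 Implications

It remains to compute the smoothness parameters.

**Lemma 3.6.** *For $j\ge1$ and $\kappa>1$, the function $x^j$ is $(\kappa,\mu_j(\kappa))$-cap-smooth, where*
$$\mu_j(\kappa)=\frac{(\kappa\beta_j)^{j+1}}{\kappa-1}.$$
*A polynomial is $(\kappa,\mu)$-cap-smooth whenever $\mu\ge\mu_j(\kappa)$ for each of its non-constant monomials $x^j$.*

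*Proof.* Let $\xi=y/x$ and $\theta=x/z$. For $\ell(x)=x^j$, the left-hand side of (4) equals
$$\xi(1-\xi^j)\cdot\theta^j(\kappa-\theta)\cdot z^j.$$
The first factor lies in $[0,\beta_j]$. The second is maximized at $\theta=\frac{j\kappa}{j+1}$, where it equals $\kappa^{j+1}\frac{j^j}{(j+1)^{j+1}}=\kappa^{j+1}\beta_j^j$. This proves the first claim. The second follows since (4) is linear in $\ell$ and holds for constants with any $\mu\ge0$. ∎

**Corollary 3.7.** *With one commodity, the following ratios are achievable in polynomial time, up to a factor $1+\delta$ for any $\delta>0$:*

1. *$1+\beta_d=2-1/\alpha_d$, if all latencies have the form $a_ex^d+b_e$. In particular, the ratio for affine latencies is $5/4$.*
2. *$1+\beta_d$, for all polynomials of degree at most $d$, if $d\le4$.*
3. *A constant strictly smaller than $\alpha_d$, for all polynomials of degree at most $d$, for every fixed $d\ge1$.*

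*Proof.* (1) Take $\kappa=1+1/d$, so that $\kappa^d<3$. Then $\kappa\beta_d=(d+1)^{-1/d}$, and thus $\mu_d(\kappa)=\beta_d$.

(2) Take the same $\kappa$, which is now at least $5/4$. For $j=1,\dots,4$ the values of $\beta_j^{j+1}$ are $0.0625$, $0.0570\ldots$, $0.0498\ldots$ and $0.0438\ldots$. Each is more than $4/5$ of the previous one. Hence $\mu_j(\kappa)\le\mu_d(\kappa)=\beta_d$ for $j\le d$.

(3) At $\kappa=1/\beta_d$ we have $\mu_d(\kappa)=\alpha_d-1$, and $\mu_j(\kappa)<\alpha_d-1$ for all $j<d$. The function $\mu_d$ is strictly increasing for $\kappa>1+1/d$, and $1/\beta_d>1+1/d$. Thus for a slightly smaller rational $\kappa$, all of $\mu_1(\kappa),\dots,\mu_d(\kappa)$ are below $\alpha_d-1$. ∎

In (1) the running time is polynomial even if $d$ is part of the input. Thus steep latencies alone do not make the problem hard to approximate, although they make the price of anarchy arbitrarily large.

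### 3.3 Lower bound

We next show that some constant loss is unavoidable, already for $d=1$.

**Proposition 3.8.** *There is a constant $c>1$ such that approximating $\mathrm{OPT}$ within $c$ is NP-hard, even with one commodity, affine latencies and an acyclic network.*

*Proof.* There is a constant $\gamma\in(0,1)$ for which the following is NP-hard [1, 7]. Given a 3-regular graph $H$ with $N$ vertices and an integer $k$, decide whether its independence number $I$ is at least $k$ or at most $(1-\gamma)k$. Since $I\ge N/4$ always holds, we may assume $k\ge N/4$. Fix a rational $0<\sigma<\gamma/600$, and build the following network. Edges whose latency is not specified have latency $0$.

- For each vertex $v$ of $H$ there is a separate $s$–$t$ path $P_v$. It starts with an edge of constant latency $1-\sigma$. It then contains three pairwise non-adjacent *contact edges* of latency $4\sigma x$, one for each edge of $H$ at $v$, and ends with a further edge into $t$.
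- For each edge $h$ of $H$ there is a vertex $p_h$, an edge $(s,p_h)$ of latency $x$, and edges from $p_h$ to the tails of the two contact edges of $h$.
- The head of each contact edge has an *exit edge* to $t$, of constant latency $3\sigma$.

The demand is $r=\frac{3N}2(1-7\sigma)+\frac k{12}$.

Suppose $H$ has an independent set $S$ of size $k$. Send $1/12$ along $P_v$ for each $v\in S$. For each edge $h$, send $1-7\sigma$ through $p_h$, through the contact edge of $h$ at an endpoint outside $S$, and through its exit edge. All of these paths have latency at most $1$, so $\mathrm{OPT}\le1$.

Conversely, let $f$ be a flow with $M(f)\le1+\sigma^2$. Call $v$ *active* if the first edge of $P_v$ is used. A used path that starts with this edge cannot afford an exit edge, so it equals $P_v$. Hence the three contact edges of an active vertex have total load at most $(1+\sigma)/4$, and $P_v$ carries at most $(1+\sigma)/12$. The mass through $p_h$ is always at most $1+\sigma$. It is at most $(1+\sigma)/2$ if both endpoints of $h$ are active, since it must cross a contact edge of $h$.

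If the active vertices span $b$ edges of $H$, then there are at most $I+b$ of them. Therefore
$$r\le(1+\sigma)\Big(\frac{3N}2-\frac b2+\frac{I+b}{12}\Big)\le\frac{3N}2+\frac I{12}+2\sigma N.$$
This gives $k-I\le150\sigma N\le600\sigma k<\gamma k$. Thus $I\le(1-\gamma)k$ implies $\mathrm{OPT}>1+\sigma^2$, and we may take $c=1+\sigma^2$. ∎

## 4 Logarithmic Bounds

Theorem 3.4 needs a single $\kappa$ that suits all edges. Monomials of high degree require $\kappa$ close to $1$, whereas $\mu_1(\kappa)$ tends to infinity as $\kappa\to1$. In this section we give a different algorithm, which works for any mixture of standard latencies and allows several sources.

### 4.1 Upper bound

**Theorem 4.1 (Tail theorem).** *Consider any common-sink instance with standard latencies, and any rational $\epsilon\in(0,1)$. In time polynomial in the input size and the bit length of $\epsilon$, we can compute a partial flow $f$ of value at least $(1-\epsilon)r$ with*
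$$M(f)\le\big(2\ln(1/\epsilon)+6\big)\,\mathrm{OPT}.$$

A bound on the average latency, with Markov's inequality, would only give a factor of $1/\epsilon$. We get an exponential tail from slightly more information. Imagine that all users depart together, and that we photograph the network at a random moment. For each edge, we record the expected mass of users who have finished it, who are on it, and who have yet to reach it.

We may delete all edges that leave $t$. Let $r_v$ be the demand with source $v$, or $0$ if there is none. Let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the sets of edges that enter and leave $v$, and write $x(F)=\sum_{e\in F}x_e$.

**Definition 4.2.** An *$L$-snapshot* consists of supplies $0\le a_v\le r_v$ and of numbers $x_e^-,x_e^0,x_e^+\ge0$, with $x_e=x_e^-+x_e^0+x_e^+$, such that
$$a_v+x^-(\mathrm{in}(v))=x^-(\mathrm{out}(v))+x^0(\mathrm{out}(v))\quad\text{for }v\ne t,\tag{6}$$
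$$x^0(\mathrm{in}(v))+x^+(\mathrm{in}(v))=x^+(\mathrm{out}(v))\quad\text{for }v\ne t,\tag{7}$$
$$x_e\,\ell_e(x_e)\le L\,x_e^0\quad\text{for }e\in E.\tag{8}$$
Its *value* is $\sum_va_v$.

For a fixed $L$ these constraints are convex, since the latencies are standard.

**Lemma 4.3.** *If $f$ is a partial flow with $M(f)\le L$, then there is an $L$-snapshot of the same value with $x_e=f_e$ for all $e$.*

*Proof.* Let $a_v$ be the mass that $f$ sends from $v$. If $L=0$, take $x_e^-=f_e$ and $x_e^0=x_e^+=0$.

Otherwise, draw $\theta$ uniformly from $[0,L)$. A user who departs at time $0$ occupies each edge $e$ of her path during an interval $[\tau,\tau+\ell_e(f_e))\subseteq[0,L)$. Call the edge *past* for her if $\tau+\ell_e(f_e)\le\theta$, *current* if $\theta$ lies in the interval, and *future* if $\theta<\tau$. Let $x_e^-$, $x_e^0$ and $x_e^+$ be the expected masses of users for whom $e$ is past, current and future.

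Consider a user who is at $v\ne t$ at time $\tau$. If $\tau\le\theta$, she either starts at $v$ or enters on a past edge, and she leaves on a past or current edge. If $\tau>\theta$, she enters on a current or future edge and leaves on a future edge. This gives (6) and (7). Finally, $x_e^0=f_e\ell_e(f_e)/L$, which gives (8). ∎

The main step is an approximate converse.

**Lemma 4.4.** *Consider an $L$-snapshot with $L>0$ and value $a>0$, and let $u\ge0$. There is a partial flow $f$ of value at least $a(1-2\mathrm e^{-u})$, such that $f_e\le x_e$ for every edge, and*
$$\sum_{e\in P}\ell_e(x_e)\le(2u+1)L\quad\text{for every used path }P.$$

*Proof.* Fix the *lengths* $\lambda_e=\ell_e(x_e)/L$. By (8),
$$\lambda_e\,(x_e^-+x_e^0+x_e^+)\le x_e^0.\tag{9}$$
Build a network with a lower copy $v^-$ and an upper copy $v^+$ of each vertex. Each edge $e=(v,w)$ yields three arcs of length $\lambda_e$:

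- a *lower* arc $(v^-,w^-)$ with flow $x_e^-$;
- a *crossing* arc $(v^-,w^+)$ with flow $x_e^0$;
- an *upper* arc $(v^+,w^+)$ with flow $x_e^+$.

Add a super-source that sends $a_v$ to each $v^-$, and a super-sink that collects the flow entering $t^-$ and $t^+$. By (6) and (7), this is a network flow of value $a$. Cancel all flow cycles and delete arcs without flow. No cycle contains a crossing arc, so $x^0$ is unchanged and (9) still holds.

Sample a path from the super-source by choosing each next arc with probability proportional to its flow. By induction in topological order, each arc is used with probability equal to its flow divided by $a$. The probability of a given path is
$$\frac1a\cdot\frac{\text{product of the flows on its arcs}}{\text{product of the flows through its internal vertices}}.$$
This expression is unchanged if we reverse all arcs. Hence we obtain the same distribution by walking backwards from the super-sink, choosing incoming arcs in proportion to their flow.

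The path consists of lower arcs of total length $A$, at most one crossing arc, and upper arcs of total length $B$. By (9), the crossing arc has length at most $1$.

We claim that for every vertex $v^-$ with positive flow and every real $c$, the forward walk from $v^-$ covers length more than $c$ in lower arcs with probability at most $\mathrm e^{-c}$. This is trivial for $c<0$ and for $v=t$. Otherwise, we use induction in reverse topological order. The walk picks an edge $e\in\mathrm{out}(v)$ with some probability $p_e$, proportional to $x_e^-+x_e^0$. By (9), it then takes the lower arc of $e$ with probability
$$\frac{x_e^-}{x_e^-+x_e^0}\le1-\lambda_e\le\mathrm e^{-\lambda_e}.$$
If it takes the crossing arc instead, it uses no more lower arcs. The probability in question is therefore at most $\sum_ep_e\,\mathrm e^{-\lambda_e}\,\mathrm e^{-(c-\lambda_e)}=\mathrm e^{-c}$. In particular, $\Pr[A>u]\le\mathrm e^{-u}$.

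The backward walk at $w^+$ picks $e\in\mathrm{in}(w)$ with probability proportional to $x_e^0+x_e^+$. It then takes the upper arc with probability $x_e^+/(x_e^0+x_e^+)\le\mathrm e^{-\lambda_e}$. The same induction gives $\Pr[B>u]\le\mathrm e^{-u}$.

Thus the path has length at most $2u+1$ with probability at least $1-2\mathrm e^{-u}$. Give each such path a mass of $a$ times its probability, project it to $G$, and remove cycles from the resulting walk. The mass sent from $v$ is at most $a_v$, and the load on $e$ is at most $x_e$, as required. ∎

*Proof sketch of Theorem 4.1.* By Lemma 4.3 and convexity, we can find an $L$-snapshot of value at least $1-\epsilon/3$, where $L$ is at most slightly above $\mathrm{OPT}$. Lemma 4.4 with $u\approx\ln(3/\epsilon)$ shows that the required partial flow exists. Since the lengths $\ell_e(x_e)$ and the capacities $x_e$ are now fixed, we can find such a flow by linear programming. Appendix A.3 gives the full proof. ∎

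### 4.2 Implications

For polynomial latencies, the missing demand can be restored at little cost.

**Corollary 4.5.** *Consider a common-sink instance with polynomial latencies of degree at most $d$, and let $\rho=\min_ir_i/r$. For any rational $\delta\in(0,1)$, we can compute in polynomial time a flow with*
$$M(f)\le\frac{2\ln\frac{d}{\delta\rho}+6}{1-\delta}\,\mathrm{OPT}.$$
*In particular:*

1. *with one commodity we obtain the ratios $4\ln d+15$ and $(2+o(1))\ln d$;*
2. *with $k\ge2$ sources of equal demand we obtain the ratio $O(\log(dk))$.*

*Proof.* Apply Theorem 4.1 with $\epsilon=\delta\rho/d$. Each commodity has at least $r_i-\epsilon r\ge(1-\delta/d)r_i$ routed. Scale each commodity up to its full demand. By (1), latencies grow by a factor of at most $(1-\delta/d)^{-d}\le1/(1-\delta)$. The special cases follow by taking $\delta=1/2$ or $\delta=1/\lceil2+\ln d\rceil$. ∎

### 4.3 Lower bounds

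Both logarithms are nearly necessary. We use the Exponential Time Hypothesis (ETH) in the following form: 3SAT with $N$ clauses cannot be decided in time $2^{o(N)}$ [16].

**Theorem 4.6.** *The following hold even for one commodity on an acyclic network.*

1. *Under ETH, no polynomial-time algorithm for polynomial latencies has ratio $\frac{\ln d}{100\ln\ln d}$ for all sufficiently large degrees $d$. Unless P = NP, none has a constant ratio.*
2. *Unless P = NP, the factor in Theorem 4.1 cannot be replaced by $\frac{\ln(1/\epsilon)}{100\ln\ln(1/\epsilon)}$ for all sufficiently small $\epsilon$, even for convex piecewise-linear latencies.*
3. *If the full demand must be routed, then for convex piecewise-linear latencies and any $\delta>0$ it is NP-hard to approximate $\mathrm{OPT}$ within $n^{1-\delta}$.*

Part (1) only uses monomials of degrees $0$, $1$ and $d$. By Corollary 3.7(1), omitting either of the last two degrees would allow a ratio of $2$.

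**The construction.** We chain copies of the forbidden-pairs encoding of 3SAT [12], with geometrically decreasing traffic. Let $\varphi$ be a 3-CNF formula with $N$ clauses, none of which contains complementary literals. A *conflict* is a pair of complementary literal occurrences. We may assume that the number $J$ of conflicts is positive, and we have $J\le3N^2$. For an integer $k\ge1$, set
$$K=kJ^2+1,\qquad c_i=K^{k+1-i}\ \ (0\le i\le k),\qquad d=4K^{k+1}.$$
The network has vertices $s=v_0,v_1,\dots,v_k$ and $t$. Edges whose latency is not specified have latency $0$. For $1\le i\le k$, *stage $i$* is built as follows.

- From $v_{i-1}$ to $v_i$ there is a series of $N$ blocks, one per clause. A block consists of parallel paths, called *branches*, one for each literal occurrence in the clause.
- For each conflict, each of its two branches contains a *contact edge* of latency $x/c_i$. Contact edges share no vertex with each other or with the ends of their branch.
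- There is an *entry edge* of constant latency $1$ from $v_{i-1}$ to the tail of each contact edge.
- For each conflict, the heads of its two contact edges have edges to a new vertex. This vertex has an *exit edge* to $t$ with *quota* $c_i$.

Finally, $(v_k,t)$ is an exit edge with quota $1$. The demand $r$ is the sum of all quotas, and the network has $O(kN^2)$ vertices and edges. An exit edge with quota $c$ has latency
$$(x/c)^d\quad\text{in the polynomial version},\qquad\max\{0,\,1+d(x/c-1)\}\quad\text{in the piecewise-linear version}.$$
Both functions equal $1$ at $x=c$, and both are at least $1+d(x/c-1)$, by Bernoulli's inequality.

**Lemma 4.7.** *In both versions, if $\varphi$ is satisfiable then $\mathrm{OPT}\le4$. Otherwise, every partial flow of value at least $(1-1/d)r$ has $M(f)\ge k/2$.*

*Proof.* Let $R_i$ be the total quota of the exits after stage $i$. For $0\le i\le k$,
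$$R_i=1+J\sum_{j=i+1}^kc_j\le\frac{Jc_i}{K-1}=\frac{c_i}{kJ}.\tag{10}$$
In particular, $r=R_0\le d/(4k)$.

Suppose $\varphi$ is satisfiable. Fix a satisfying assignment, and choose a true literal in each clause. The chosen branches form a path $P^*$ from $v_0$ to $v_k$, which in each stage contains at most one contact edge of each conflict. Send one unit along $P^*$ and $(v_k,t)$. For each stage $i$ and each conflict, send $c_i$ along $P^*$ to $v_{i-1}$, then along an entry edge to a contact edge of this conflict that is not on $P^*$, and then to its exit.

The load on $P^*$ in stage $i$ is $R_i$. By (10), its at most $J$ contact edges in this stage have total latency at most $1/k$, so all of $P^*$ has latency at most $1$. Each used entry edge, each used contact edge off $P^*$, and each exit edge has latency $1$. Hence $\mathrm{OPT}\le4$.

Now suppose $\varphi$ is unsatisfiable, and assume towards a contradiction that $f$ has value at least $(1-1/d)r$ and $M(f)<k/2$. Then an exit with quota $c$ has load at most $c(1+k/d)$. The loads on the exits sum to the value of $f$. Therefore an exit with quota $c$ has load at least
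$$c-\frac rd-\frac{rk}d\ \ge\ c-\frac12\ \ge\ \frac c2.$$
In particular, some used path $P$ ends with $(v_k,t)$, and so passes through all $k$ stages.

If $P$ uses an entry edge in stage $i$, it pays at least $1$ there. Otherwise it traverses a full branch of every clause. Since $\varphi$ is unsatisfiable, two of these branches are in conflict, and $P$ contains both contact edges of this conflict. All traffic on the exit of the conflict has crossed one of these two edges. Their loads thus sum to at least $c_i/2$, and $P$ pays at least $1/2$. Summing over the stages gives $\ell_P(f)\ge k/2$, a contradiction. ∎

*Proof of Theorem 4.6.* By Lemma 4.7, any algorithm with ratio below $k/8$ on these instances decides whether $\varphi$ is satisfiable, even if it only routes a $1-1/d$ fraction of the demand.

Take $k=\lceil\sqrt N\rceil$. For large $N$ we have $3\le K\le N^5$, and so $\sqrt N\le\ln d\le6k\ln N$. Hence
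$$\frac{\ln d}{100\ln\ln d}\le\frac{12k}{100}<\frac k8.$$
The polynomial version has size $\mathrm{poly}(N,d)=2^{O(\sqrt N\log N)}$, which gives the first claim of (1). For constant $k$ its size is polynomial in $N$, which gives the second claim.

The piecewise-linear version has size $\mathrm{poly}(N,k)$, and the bit length of $\epsilon=1/d$ is also $\mathrm{poly}(N,k)$. With $k=\lceil\sqrt N\rceil$ we get (2). For (3), take $k=N^C$. Then $n=O(N^{C+2})$, so $k/8>n^{1-\delta}$ for a large enough constant $C$ and all large $N$. ∎

## 5 Multiple Commodities

In any instance, a flow that minimizes the largest latency of a used *edge* is an $(n-1)$-approximation, since a simple path has at most $n-1$ edges. With two commodities, little more is possible even for the simplest latencies.

**Proposition 5.1.** *For any $\delta>0$, it is NP-hard to approximate $\mathrm{OPT}$ within $n^{1-\delta}$, even with two commodities and with every latency equal to $0$ or $x$.*

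*Proof.* Given a digraph $H$ with $N$ vertices and distinct terminals $a_1,b_1,a_2,b_2$, it is NP-complete to decide whether there are vertex-disjoint paths from $a_1$ to $b_1$ and from $a_2$ to $b_2$ [11].

Take $k$ copies of $H$, and connect $b_1$ in each copy to $a_1$ in the next. Add a vertex $s_2$ with an edge to every copy of $a_2$, and a vertex $t_2$ with an edge from every copy of $b_2$. Then split each vertex of each copy into a *vertex edge* of latency $x$. All other edges have latency $0$. Commodity 1 has demand $1/k$, from the tail of the first $a_1$ to the head of the last $b_1$. Commodity 2 has demand $k$, from $s_2$ to $t_2$.

If the disjoint paths exist, route commodity 1 along the first path in all copies, and one unit of commodity 2 along the second path in each copy. All used paths have latency at most $N$.

Otherwise, consider any flow and a used path $P$ of commodity 1. It crosses every copy from $a_1$ to $b_1$. A path of commodity 2 that stays in one copy must share a vertex edge with $P$. So must a path that moves between copies, since it passes through a copy of $b_1$. Hence the vertex edges of $P$ have total load at least $k$, and $\mathrm{OPT}\ge k$.

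The gap is $k/N$, and $n=2kN+2$. Taking $k=N^C$ for a large constant $C$ completes the proof. ∎

## 6 Conclusion and Future Work

We have shown that the price of anarchy is not the limit of efficient approximation for the maximum latency, at any degree. When all congestion terms have the same degree, rationing the routes of a linear program keeps the equilibrium within a factor $2$ of the optimum. When degrees are mixed, the best ratio is logarithmic in the degree, up to a $\log\log d$ factor and assuming ETH.

Several gaps remain. For affine latencies the threshold lies above $1$ and is at most $5/4$, and trying several values of $\kappa$ on the same plan may improve the upper bound. In Theorem 4.6(1) the degree grows with the formula, so we do not exclude better ratios in time $n^{h(d)}$ for an arbitrary function $h$. Finally, the proof of Theorem 3.4 makes no use of the network structure. It would be interesting to apply capped equilibria to other non-convex objectives, such as the average latency under fairness constraints [2].

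## A Polynomial-time Implementation

### A.1 Common tools

**Lemma A.1.** *Consider a common-sink instance with $r=1$, and an integer $Q>m+n$. There is a partial flow $f^\circ$ of value at least $1-(m+n)/Q$, whose loads are multiples of $1/Q$, and with $M(f^\circ)\le\mathrm{OPT}$.*

*Proof.* Fix an optimal flow. Consider the flows that have the same edge loads and use only paths that it uses. All of them are optimal. They are the non-negative solutions of at most $m+n$ linear equations, so one of them uses at most $m+n$ paths. Round its path masses down to multiples of $1/Q$. ∎

**Searching for $L$.** Write $L^\circ=M(f^\circ)$. The values of the latencies at multiples of $1/Q$ in $[0,1]$ have bit length at most some $B$ that is polynomial in the input size and $\log Q$. Thus either $L^\circ=0$ or $2^{-B}\le L^\circ\le n2^B$. Suppose that $L^\circ>0$, and that some program is feasible for every $L\ge L^\circ$. Every infeasible value is then below $L^\circ$. Hence for any $\delta>0$, binary search finds a feasible $L\le(1+\delta)\mathrm{OPT}$ in polynomially many steps.

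**Short paths.** Suppose that edges have fixed lengths that are multiples of $\omega$, and that we may only use paths of length at most $T$. We use the time-expanded network [10]. It has a vertex $(v,j)$ for each $0\le j\le T/\omega$, and an edge $(v,w)$ of length $h\omega$ yields arcs from $(v,j)$ to $(w,j+h)$. Flow starts at the copies of the sources with $j=0$, and ends at any copy of $t$.

Every partial flow on paths of length at most $T$ lifts to this network. Conversely, a flow in this network decomposes into polynomially many paths and cycles. Discarding the cycles and shortcutting the projected paths gives simple paths of length at most $T$, without increasing any load.

We can therefore maximize the value of such a partial flow, subject to upper bounds on non-negative combinations of loads, by a linear program of size polynomial in the network and $T/\omega$. If the lengths were obtained by rounding down to multiples of $\omega$, the resulting paths have true length at most $T+n\omega$.

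### A.2 Proof of Proposition 3.5

Let $\delta\le1/2$ be rational. We obtain the ratio $(1+O(\delta))(1+\mu)$, which suffices after rescaling $\delta$. If some $s$–$t$ path has identically zero latency, we use it. Otherwise $L^\circ>0$.

**Finding a plan.** Let $Q=\lceil(m+n)d/\delta\rceil$. Replace each edge $e$ by parallel copies $(e,z)$ for $z\in\{1/Q,2/Q,\dots,1\}$. Given $L$, the length of $(e,z)$ is $\ell_e(z)$, rounded down to a multiple of $\delta L/n$. We look for a partial flow $g$ of value at least $1-\delta/d$, on paths of length at most $L$, such that
$$\sum_z\frac{g_{(e,z)}}{z}\le1\quad\text{for every }e.$$
This is a linear program of polynomial size. It is feasible for $L\ge L^\circ$, as we can route $f^\circ$ on the copies $(e,f^\circ_e)$. We thus find a solution with $L\le(1+\delta)\mathrm{OPT}$.

Turn each used path into a route, with planned load $z$ on $e$ if the path uses $(e,z)$. These routes satisfy (3), and satisfy (2) with the bound $(1+\delta)L$. Now divide all masses and all planned loads by the value of $g$. This preserves (3), and by (1) it yields an $L'$-plan with
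$$L'=\frac{1+\delta}{1-\delta}\,L\le(1+O(\delta))\,\mathrm{OPT}.$$

**Finding a capped equilibrium.** For each edge on some route, let $X_e=\kappa\max_qz_{qe}$. By (3), any flow that respects the caps has $f_e\le X_e$. By (1) and (2), $\ell_e(X_e)\le\kappa^dL'$.

Divide $[0,X_e]$ into $Q'=\lceil nd\kappa^d/\delta\rceil$ equal intervals, and let $\Phi_e$ be the piecewise-linear interpolation of $x\mapsto\int_0^x\ell_e$ at their endpoints. The function $\Phi_e$ is convex. Its one-sided slopes at any $x\in[0,X_e]$ differ from $\ell_e(x)$ by at most
$$\frac{X_e}{Q'}\,\ell_e'(X_e)\le\frac{d\,\ell_e(X_e)}{Q'}\le\frac{\delta L'}n.$$
Minimize $\sum_e\Phi_e(f_e)$ subject to $0\le f_q\le\kappa g_q$ and $\sum_qf_q=1$. This is again a linear program.

If $f_q>0$ and $f_{q'}<\kappa g_{q'}$, then moving a small mass from $q$ to $q'$ is feasible and cannot decrease the objective. The two paths have fewer than $2n$ edges together, so $\ell_{P_q}(f)\le\ell_{P_{q'}}(f)+2\delta L'$. Thus $f$ is a $\kappa$-capped equilibrium with error $2\delta L'$, and Theorem 3.4 gives $M(f)\le(1+\mu+2\delta)L'$, as required. ∎

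### A.3 Proof of Theorem 4.1

Let $Q=\lceil3(m+n)/\epsilon\rceil$. Let $h_e$ be the piecewise-linear interpolation of $x\ell_e(x)$ at the multiples of $1/Q$ in $[0,1]$. Since $\ell_e$ is standard, $h_e$ is convex and $h_e(x)\ge x\ell_e(x)$.

Given $L$, consider the constraints of Definition 4.2, with (8) replaced by
$$x_e\le1,\qquad h_e(x_e)\le L\,x_e^0,$$
and with the additional constraint $\sum_va_v\ge1-\epsilon/3$. Every solution is an $L$-snapshot. The system is feasible for every $L\ge L^\circ$, by Lemma 4.3 applied to $f^\circ$, since $h_e(x)=x\ell_e(x)$ at $x=f_e^\circ$.

The system is linear, with one inequality for each piece of each $h_e$, and its coefficients have polynomial bit length. To separate over these inequalities it suffices to check the piece that contains $x_e$. Hence the ellipsoid method [14] finds a solution, or determines that there is none, in time polynomial in the input size, $\log Q$ and the bit length of $L$.

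If the system is feasible for $L=0$, then $\ell_e(x_e)=0$ whenever $x_e>0$. By (6) and (7), $x$ is a network flow with supplies $a_v$, and the paths in any decomposition of it form the required partial flow.

Otherwise $L^\circ>0$. Choose a rational $u$ with $\ln(3/\epsilon)\le u\le\ln(3/\epsilon)+0.4$, and find a solution with
$$L\le\Big(1+\frac1{2u+2}\Big)\mathrm{OPT}.$$
Give each edge the capacity $x_e$ and the length $\ell_e(x_e)$, rounded down to a multiple of $L/n$. Compute a partial flow $f$ of maximum value within these capacities, on paths of length at most $(2u+1)L$. By Lemma 4.4, its value is at least $1-\epsilon/3-2\mathrm e^{-u}\ge1-\epsilon$. Since $f_e\le x_e$ for every edge,
$$M(f)\le(2u+2)L\le(2u+3)\,\mathrm{OPT}\le\big(2\ln(1/\epsilon)+6\big)\mathrm{OPT},$$
where the last step uses $2\ln3+3.8<6$. ∎
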